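\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Rsp}{\mathbb{R}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\Wass}{\mathcal{W}}
\newcommand{\SW}{\mathcal{SW}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Sliced and standard Wasserstein distances]{An elementary proof of the sharp comparison between sliced and standard $1$-Wasserstein distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carlier, Figalli, M\'erigot and Wang proved that, on a ball of $\Rsp^d$, the $1$-Wasserstein distance is controlled by the power $\frac{1}{d-k+1}$ of its sliced version along $k$-planes. We give a short proof which derives this estimate from the formula for the volume of an ellipsoid. It treats all $d$ and $k$ at once, and uses neither the Fourier transform nor singular integrals. The same formula shows that the exponent is sharp for every $d$ and $k$. Since the proof is explicit, it also shows that the constant can be taken independent of the dimensions.
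\end{abstract}

\maketitle

\section{Introduction}

Let $1\leq k<d$, and let $\mu$ and $\nu$ be probability measures on $\Rsp^d$ with finite first moments. Their sliced $1$-Wasserstein distance along $k$-planes is
\begin{equation}\label{eq:def}
\SW_1^k(\mu,\nu):=\int_{G(d,k)}\Wass_1(P_{\xi\#}\mu,P_{\xi\#}\nu)\dd\sigma(\xi),
\end{equation}
where $\sigma$ is the rotation invariant probability measure on the Grassmannian $G(d,k)$ and $P_\xi$ is the orthogonal projection onto $\xi$. For $k=1$ this is the usual sliced distance $\SW_1$, which serves in imaging and statistics as a substitute for $\Wass_1$ because transport on a line is explicit \cite{RPDB}.

\smallskip

Projections do not increase distances, so $\SW_1^k\leq\Wass_1$. In the other direction, for measures supported on a ball of radius $R$, Bonnotte \cite{Bonnotte} bounded $\Wass_1$ by the power $\frac1{d+1}$ of $\SW_1$. Carlier, Figalli, M\'erigot and Wang \cite[Theorems 2.1 and 3.1]{CFMW} then proved that
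\begin{equation}\label{eq:main}
\Wass_1(\mu,\nu)\leq C_{d,k}\,R^{\frac{d-k}{d-k+1}}\,\SW_1^k(\mu,\nu)^{\frac1{d-k+1}},
\end{equation}
and showed by an example that the exponent is sharp when $k=1$ and $d\geq3$. For the max-sliced distance, the exponent $\frac2{d+2}$ was obtained by Bobkov and G\"otze \cite{BG}, and its optimality by Niles-Weed and Shkrob \cite{NWS}.

\smallskip

The proof of \eqref{eq:main} in \cite{CFMW} mollifies a Kantorovich potential and writes the result as an average of functions of $P_\xi x$. This representation comes from Fourier inversion and Fuglede's formula, and it involves the operator $(-\Delta)^{(d-k)/2}$. When $d-k$ is odd the operator is nonlocal, and a separate argument is needed, based on decay estimates for Hilbert or Riesz transforms. Letrouit and M\'erigot \cite{LM} follow the same route for $k=1$ and measures with unbounded support. Zighem \cite{Zighem} recently found the sharp exponents for all orders $p\geq1$ when $k=1$. For $p=1$, his work gives a proof of the case $k=1$ of \eqref{eq:main} with no distinction of parity. It combines a multiscale construction of couplings with the Fourier representation, whose kernel is estimated by Plancherel's theorem.

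\subsection*{Contributions}
We keep the scheme of \cite{Bonnotte,CFMW}: mollify, decompose, and optimize the scale. The simplification is that no inversion formula is needed. It is enough to have \emph{one} mollifier which is an average of functions $h(P_\xi x)$, with $h$ integrable on $k$-planes. We obtain it by differentiating, with respect to a parameter, the formula for the volume of an ellipsoid. The complete proof of \eqref{eq:main} consists of Sections \ref{sec:kernel} and \ref{sec:proof}, and its only input beyond calculus is Kantorovich duality.

The same formula has two further consequences, which we have not found in the literature in this generality. In Section \ref{sec:sharp} we show that the exponent in \eqref{eq:main} is sharp for all $1\leq k<d$; for $k=1$, see \cite{CFMW,Zighem}. In Section \ref{sec:constant} we show that one can take $C_{d,k}=64$ in all dimensions.

Several ingredients have earlier sources. Writing a mollifier as such an average is the convolution--backprojection method of tomography, developed for $k$-planes by Rubin \cite{Rubin04}. Our mollifier belongs to a family used by Samko to invert Riesz potentials and by Rubin to invert $k$-plane transforms; see \cite{Rubin11}, where it is computed through the Fourier transform and Bessel functions. Bounding a Lipschitz constant by the $L^1$ norm of a kernel times the volume of a section of the ball is a step present in \cite{CFMW} and, in a form close to ours, in \cite[Lemma 3.4]{Zighem}. None of the results of these papers is used below.

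\section{Sharp comparison between $\Wass_1$ and $\SW_1^k$}

\subsection{Notations and preliminaries}
Throughout the paper, $1\leq k<d$ and
\[n:=d-k.\]
We write $B_R$ for the closed ball of $\Rsp^d$ with center $0$ and radius $R$, $\omega_m$ for the volume of the unit ball of $\Rsp^m$, and $(s)_j:=s(s+1)\cdots(s+j-1)$, with $(s)_0=1$. Integrals over a subspace are taken with respect to its Lebesgue measure. The measure $\sigma$ is the law of $O\xi_0$, where $\xi_0$ is any fixed $k$-plane and $O$ is uniformly distributed in the orthogonal group.

Let $\Prob_1(\Rsp^d)$ be the set of probability measures with finite first moment. For $\mu$ and $\nu$ in this set, Kantorovich duality \cite[Theorem 1.14]{Villani} states that
\begin{equation}\label{eq:duality}
\Wass_1(\mu,\nu)=\sup\Big\{\int\phi\dd(\mu-\nu)\;:\;\Lip(\phi)\leq1,\ \phi(0)=0\Big\}.
\end{equation}
The same formula holds on each $\xi\in G(d,k)$ for the projections $\mu^\xi:=P_{\xi\#}\mu$ and $\nu^\xi:=P_{\xi\#}\nu$.

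\subsection{A mollifier from the volume of an ellipsoid}\label{sec:kernel}
We start from a classical computation.

\begin{Lem}\label{lem:ellipsoid}
For every $a>0$ and $x\in\Rsp^d$,
\begin{equation}\label{eq:ellipsoid}
\int_{G(d,k)}\frac{a^{n/2}}{(a+|P_\xi x|^2)^{d/2}}\dd\sigma(\xi)=\frac1{(a+|x|^2)^{k/2}}.
\end{equation}
\end{Lem}

\begin{proof}
Fix a $k$-plane $\xi_0$ and set $Q(y):=a|y|^2+|x|^2|P_{\xi_0}y|^2$. The ellipsoid $\{Q\leq1\}$ has $n$ semi-axes equal to $a^{-1/2}$ and $k$ semi-axes equal to $(a+|x|^2)^{-1/2}$. Computing its volume in polar coordinates, with $\theta$ uniform on the unit sphere, we get
\[\omega_d\,\mathbb E\big[Q(\theta)^{-d/2}\big]=\omega_d\,a^{-n/2}(a+|x|^2)^{-k/2}.\]
Since $|P_{O\xi_0}x|=|P_{\xi_0}O^{-1}x|$ and $O^{-1}x$ is distributed as $|x|\theta$, the law of $a+|P_\xi x|^2$ under $\sigma$ is that of $Q(\theta)$.
\end{proof}

The right-hand side of \eqref{eq:ellipsoid} decays too slowly to be a mollifier, but each derivative in $a$ improves its decay. We apply $(-\partial_a)^{n+1}$ to both sides and set $a=1$. Differentiation under the integral is allowed, because the integrand is smooth and $G(d,k)$ is compact. We obtain $\int H(P_\xi x)\dd\sigma(\xi)=K(x)$, where
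\begin{equation}\label{eq:K}
K(x):=(\tfrac k2)_{n+1}\,(1+|x|^2)^{-\frac{d+n+2}2}
\end{equation}
and, by the Leibniz rule,
\begin{equation}\label{eq:H}
H(x):=\sum_{j=0}^{n+1}\binom{n+1}j(-\tfrac n2)_{n+1-j}\,(\tfrac d2)_j\,(1+|x|^2)^{-\frac d2-j}.
\end{equation}
The function $K$ is positive and is $O(|x|^{-d-3})$ at infinity. The function $H$ is radial, bounded and $O(|x|^{-d})$, hence integrable on $k$-planes since $k<d$. Dividing both by $\int_{\Rsp^d}K$, we get a probability density $\chi$ and a bounded function $h$ such that
\begin{equation}\label{eq:rep}
\chi(x)=\int_{G(d,k)}h(P_\xi x)\dd\sigma(\xi),\qquad x\in\Rsp^d.
\end{equation}
Moreover, the two constants
\begin{equation}\label{eq:ML}
M:=\int_{\Rsp^d}|x|\chi(x)\dd x,\qquad L:=\omega_n\int_\xi|h(z)|\dd z
\end{equation}
are finite and depend only on $d$ and $k$.

\subsection{Control of $\Wass_1$ by $\SW_1^k$}
We can now state the comparison theorem of \cite{CFMW}, with an explicit constant.

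\begin{Thm}\label{th:main}
Let $1\leq k<d$, $n=d-k$ and $C_{d,k}:=4(2^{n-1}LM^n)^{\frac1{n+1}}$. For every $R>0$ and all probability measures $\mu$ and $\nu$ supported on $B_R$,
\[\Wass_1(\mu,\nu)\leq C_{d,k}\,R^{\frac n{n+1}}\,\SW_1^k(\mu,\nu)^{\frac1{n+1}}.\]
\end{Thm}

For $k=1$ this reads $\Wass_1\leq C_{d,1}R^{\frac{d-1}d}\SW_1^{1/d}$.

\subsection{Proof of Theorem \ref{th:main}}\label{sec:proof}
Set $S:=\SW_1^k(\mu,\nu)$, and let $\phi_0$ be $1$-Lipschitz with $\phi_0(0)=0$. With $r(x):=(2R-|x|)_+$, the function
\[\phi:=\max\big(-r,\min(\phi_0,r)\big)\]
is $1$-Lipschitz and vanishes outside $B_{2R}$. It equals $\phi_0$ on $B_R$, because $|\phi_0|\leq R\leq r$ there. By \eqref{eq:duality}, it is therefore enough to bound $\int\phi\dd(\mu-\nu)$.

For $\lambda>0$, set $\chi_\lambda:=\lambda^{-d}\chi(\cdot/\lambda)$ and $h_\lambda:=\lambda^{-d}h(\cdot/\lambda)$. Since $\phi$ is $1$-Lipschitz,
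\begin{equation}\label{eq:approx}
\|\phi-\chi_\lambda*\phi\|_\infty\leq M\lambda.
\end{equation}
As $h$ is bounded and $\phi$ is integrable, \eqref{eq:rep} and Fubini's theorem give
\begin{equation}\label{eq:decomp}
\chi_\lambda*\phi(x)=\int_{G(d,k)}\phi^\xi(P_\xi x)\dd\sigma(\xi),
\end{equation}
where, for $z\in\xi$,
\[\phi^\xi(z):=\int_{\Rsp^d}h_\lambda(z-P_\xi y)\phi(y)\dd y=\int_\xi h_\lambda(z-u)\Big(\int_{\xi^\perp\cap B_{2R}}\phi(u+v)\dd v\Big)\dd u.\]
The inner integral is an $\omega_n(2R)^n$-Lipschitz function of $u$, and $\phi^\xi$ is its convolution on $\xi$ with $h_\lambda$. Since $\int_\xi|h_\lambda|=\lambda^{-n}\int_\xi|h|$, it follows that
\begin{equation}\label{eq:lip}
\Lip(\phi^\xi)\leq L\,(2R/\lambda)^n.
\end{equation}
Combining \eqref{eq:approx}, \eqref{eq:decomp} and \eqref{eq:lip} with duality on each $\xi$, we find
\[\int\phi\dd(\mu-\nu)\leq2M\lambda+\int_{G(d,k)}\int_\xi\phi^\xi\dd(\mu^\xi-\nu^\xi)\dd\sigma(\xi)\leq2M\lambda+L\Big(\frac{2R}\lambda\Big)^nS.\]
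If $S=0$, let $\lambda\to0$. Otherwise choose $\lambda^{n+1}=L(2R)^nS/(2M)$, which makes the last two terms equal. In both cases,
\begin{equation}\label{eq:final}
\int\phi\dd(\mu-\nu)\leq C_{d,k}\,R^{\frac n{n+1}}S^{\frac1{n+1}},
\end{equation}
and the theorem is proved. \qed

\medskip

\textbf{Measures with unbounded support.} The supports of $\mu$ and $\nu$ played no role in the proof of \eqref{eq:final}. As in \cite{BG,LM}, we can thus treat general measures by accounting for the error made in truncating the potential.

\begin{Cor}\label{cor:tails}
For all $\mu,\nu\in\Prob_1(\Rsp^d)$ and $R>0$, with $S:=\SW_1^k(\mu,\nu)$,
\[\Wass_1(\mu,\nu)\leq C_{d,k}\,R^{\frac n{n+1}}S^{\frac1{n+1}}+\int_{|x|>R}|x|\dd(\mu+\nu)(x).\]
In particular, if $\mu\neq\nu$ and $A:=\int|x|e^{\alpha|x|}\dd(\mu+\nu)(x)$ is finite for some $\alpha>0$, then
\[\Wass_1(\mu,\nu)\leq S+C_{d,k}\,S^{\frac1{n+1}}\Big(\frac1\alpha\log\frac AS\Big)^{\frac n{n+1}}.\]
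\end{Cor}

\begin{proof}
In the proof above, $\phi_0-\phi$ vanishes on $B_R$, and $|\phi_0(x)-\phi(x)|\leq|\phi_0(x)|\leq|x|$ everywhere. Together with \eqref{eq:final}, this gives the first bound. If $\mu\neq\nu$, that bound forces $S>0$ (otherwise let $R\to\infty$), while $S\leq\int|x|\dd(\mu+\nu)<A$. The tail integral is at most $Ae^{-\alpha R}$, and we take $R=\alpha^{-1}\log(A/S)$.
\end{proof}

This extends \cite[Corollary 2.2]{CFMW}, stated there for $k=1$ and odd $d$.

\subsection{The exponent $\frac1{d-k+1}$ is sharp}\label{sec:sharp}
As in \cite{CFMW}, we use a perturbation in one direction which most projections average out. We take it to be a plane wave, as Zighem does for $k=1$ \cite[Section 4.1]{Zighem}. Lemma \ref{lem:ellipsoid} then computes the average over the Grassmannian.

\begin{prop}\label{prop:sharp}
Let $1\leq k<d$. There are a constant $C=C(d)$ and, for all large $N$, probability measures $\mu_N$ and $\nu_N$ supported on $B_1$ such that
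\[\Wass_1(\mu_N,\nu_N)\geq\frac1{2N},\qquad\SW_1^k(\mu_N,\nu_N)\leq\frac C{N^{d-k+1}}.\]
Hence no bound $\Wass_1\leq C'(\SW_1^k)^\beta$ with $\beta>\frac1{d-k+1}$ holds on $B_1$.
\end{prop}

\begin{proof}
Fix a smooth even probability density $\rho$ supported on $B_1$. Below, $C$ denotes constants depending only on $d$ and $\rho$. Since $\rho$ is even,
\[\mu_N:=(1+\sin Nx_1)\rho(x)\dd x,\qquad\nu_N:=(1-\sin Nx_1)\rho(x)\dd x\]
are probability measures. Testing \eqref{eq:duality} with $N^{-1}\sin Nx_1$ and integrating by parts once, we get, for $N\geq\|\partial_1\rho\|_{L^1}$,
\[\Wass_1(\mu_N,\nu_N)\geq\frac1N\int(1-\cos2Nx_1)\rho\dd x\geq\frac1N\Big(1-\frac{\|\partial_1\rho\|_{L^1}}{2N}\Big)\geq\frac1{2N}.\]

Now fix $\xi\in G(d,k)$, set $t:=|P_{\xi^\perp}e_1|$, and choose a unit vector $v\in\xi^\perp$ with $v_1=t$. Let $\psi$ be $1$-Lipschitz on $\xi$ with $\psi(0)=0$, and set $F:=\psi\circ P_\xi$. Then
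\[\int_\xi\psi\dd(\mu_N^\xi-\nu_N^\xi)=2\operatorname{Im}I,\qquad I:=\int F\rho\,e^{iNx_1}\dd x.\]
The function $F$ is constant in the direction $v$, and $|F|\leq1$, $|\nabla F|\leq1$ almost everywhere on $B_1$. Integrating by parts $j$ times along $v$ and then once along $e_1$, we obtain
\[N(Nt)^j|I|=\Big|\int\partial_1(F\,\partial_v^j\rho)\,e^{iNx_1}\dd x\Big|\leq C,\qquad j\in\{0,d\}.\]
Adding these two bounds and taking the supremum over $\psi$ yields
\[\Wass_1(\mu_N^\xi,\nu_N^\xi)\leq\frac CN\big(1+N^2|P_{\xi^\perp}e_1|^2\big)^{-d/2}.\]
Under $\sigma$, the plane $\xi^\perp$ is uniformly distributed in $G(d,n)$. Lemma \ref{lem:ellipsoid}, applied to $n$-planes with $a=1$ and $x=Ne_1$, therefore gives
\[\SW_1^k(\mu_N,\nu_N)\leq\frac CN(1+N^2)^{-n/2}\leq\frac C{N^{n+1}}.\]
The last assertion follows by letting $N\to\infty$.
\end{proof}

\section{Comparison with a constant independent of the dimensions}\label{sec:constant}

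This section is not needed for the proof of \eqref{eq:main}. Its purpose is to evaluate the constant that the proof provides.

\begin{Thm}\label{th:constant}
For all $1\leq k<d$, the constant of Theorem \ref{th:main} satisfies $C_{d,k}\leq64$.
\end{Thm}

The Dirac masses at $\pm Re_1$ satisfy $\SW_1^k\leq\Wass_1=2R$, so any admissible constant is at least $2^{n/(n+1)}\geq\sqrt2$. The best constant in \eqref{eq:main} thus lies between $\sqrt2$ and $64$, whatever $d$ and $k$.

\subsection{Some classical formulas}
We shall use the beta integral
\begin{equation}\label{eq:beta}
\int_{\Rsp^m}(1+|z|^2)^{-s}\dd z=\pi^{m/2}\,\frac{\Gamma(s-\frac m2)}{\Gamma(s)},\qquad s>\frac m2,
\end{equation}
Vandermonde's identity $\sum_{j=0}^m\binom mj(s)_{m-j}(s)_j=(2s)_m$, and Stirling's formula \cite[Chapter 3]{Artin} in the form
\begin{equation}\label{eq:stirling}
1\leq\frac{\Gamma(s)}{\sqrt{2\pi}\,s^{s-1/2}e^{-s}}\leq e^{\frac1{12s}},\qquad s>0.
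\end{equation}

\subsection{Proof of Theorem \ref{th:constant}}
By \eqref{eq:K} and \eqref{eq:beta},
\[\int_{\Rsp^d}K=\pi^{d/2}\,\frac{\Gamma(\frac n2+1)}{\Gamma(\frac k2)},\qquad\int_{\Rsp^d}(1+|x|^2)\chi(x)\dd x=\frac{d+n}n.\]
The second moment of $\chi$ is thus $d/n$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:M}
M\leq\sqrt{d/n}.
\end{equation}

To estimate $L$, we integrate \eqref{eq:H} term by term. By \eqref{eq:beta},
\[(\tfrac d2)_j\int_{\Rsp^k}(1+|z|^2)^{-\frac d2-j}\dd z=\pi^{k/2}\,\frac{\Gamma(\frac n2)}{\Gamma(\frac d2)}\,(\tfrac n2)_j.\]
Since $|(-\frac n2)_i|\leq(\frac n2)_i$ for every $i$, Vandermonde's identity yields
\[\int_\xi|H|\leq\pi^{k/2}\,\frac{\Gamma(\frac n2)}{\Gamma(\frac d2)}\,(n)_{n+1}=2\pi^{k/2}\,\frac{\Gamma(\frac n2+1)}{\Gamma(\frac d2)}\,\frac{(2n)!}{n!}.\]
Multiplying by $\omega_n=\pi^{n/2}/\Gamma(\frac n2+1)$ and dividing by $\int K$, we arrive at
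\[L\leq2\cdot\frac{(2n)!}{n!}\cdot\frac1{\Gamma(\frac n2+1)}\cdot\frac{\Gamma(\frac k2)}{\Gamma(\frac d2)}.\]
We bound the three factors by \eqref{eq:stirling}:
\begin{gather*}
\frac{(2n)!}{n!}\leq\sqrt2\,e^{\frac1{24}}\Big(\frac{4n}e\Big)^n,\qquad
\frac1{\Gamma(\frac n2+1)}\leq\frac1{\sqrt{\pi n}}\Big(\frac{2e}n\Big)^{\frac n2},\\
\frac{\Gamma(\frac k2)}{\Gamma(\frac d2)}\leq e^{\frac1{6k}}\Big(\frac kd\Big)^{\frac{k-1}2}\Big(\frac{2e}d\Big)^{\frac n2}\leq e^{\frac16}\Big(\frac{2e}d\Big)^{\frac n2}.
\end{gather*}
As $e^{5/24}\sqrt{2/\pi}<1$, it follows that $L\leq2\cdot8^n(n/d)^{n/2}$. With \eqref{eq:M}, this gives $LM^n\leq2\cdot8^n$, and so
\[C_{d,k}=4(2^{n-1}LM^n)^{\frac1{n+1}}\leq4\cdot16^{\frac n{n+1}}\leq64,\]
as claimed. \qed

\end{document}
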